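\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Bc}{\mathcal B}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\capa}{\mathrm{Cap}}
\newcommand{\id}{\mathbf 1}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{The boundary at infinity of the $L^1$ geometry\\ of big cohomology classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\theta$ represent a big class on a compact K\"ahler manifold $X$. We determine the Busemann boundary of the metric space $(\Ec^1(X,\theta),d_1)$. It consists of the $\theta$-psh functions of positive mass and infinite energy, the model singularity types, and one further point. Horofunction convergence is convergence in capacity, and the relative finite energy spaces, with their metrics, are components of the boundary. The test curve of a weak geodesic ray is the family of endpoints of its linear shifts. In a K\"ahler class this gives a formula for all Busemann functions of the Mabuchi metric.
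\end{abstract}

\section{Introduction}

Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $n$, and let $\theta$ be a smooth closed real $(1,1)$-form whose class is big, of volume $1$. Extending the K\"ahler case \cite{Dar15}, Darvas, Di Nezza and Lu \cite{DDL3} proved that
\[
d_1(u,v)=I(u)+I(v)-2I(P(u,v))
\]
is a complete geodesic metric on the finite energy space $\Ec^1=\Ec^1(X,\theta)$. Here $I$ is the Monge--Amp\`ere energy and $P(u,v)$ is the rooftop envelope. Following Ross and Witt Nystr\"om \cite{RWN}, they also matched weak geodesic rays with maximal test curves.

Since then a pluripotential theory with prescribed singularities has grown around this space. Its objects are the model potentials $\phi$, and for each of them a relative energy $I_\phi$ and a metric space $\Ec^1(X,\theta,\phi)$ \cite{DDL2,DDL5,Tru}. They were introduced by analytic means. We show that they can all be recovered from the metric space $(\Ec^1,d_1)$ alone, by going to infinity.

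We first recall the metric terminology \cite{Gro,Rie,AGW}. Take the extremal function $V=V_\theta$ as base point, and associate with $w\in\Ec^1$ the function
\[
h_w(u)=d_1(u,w)-d_1(V,w),\qquad u\in\Ec^1 .
\]
Pointwise limits of such functions are \emph{horofunctions}. A sequence $(w_j)$ is an \emph{almost geodesic} if
\[
\sup_j\Big(\sum_{k<j}d_1(w_k,w_{k+1})-d_1(w_0,w_j)\Big)<\infty .
\]
Limits of $h_{w_j}$ along almost geodesics are \emph{Busemann functions}. Those that are not of the form $h_w$ make up the \emph{Busemann boundary}. Every $d_1$-geodesic ray converges to a Busemann function. Such rays are far more numerous than weak geodesic rays, since $d_1$ is additive along every monotone curve.

On the analytic side, write $\vol(\psi)=\int_X\theta_\psi^n$ for the non-pluripolar mass. We call $\phi$ a \emph{model potential} if $\vol(\phi)>0$ and $\phi=P[\phi]$. To each model potential we attach a formal symbol $\phi+\infty$, and we set
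\[
\Bc=\{\psi\in\PSH(X,\theta):\vol(\psi)>0\}\ \sqcup\ \{\phi+\infty:\phi\text{ model}\}\ \sqcup\ \{-\infty\}.
\]
For $c\ge0$, the \emph{truncation} $\xi_{(c)}$ of $\xi\in\Bc$ is defined by
\[
\psi_{(c)}=P(\psi,V+c),\qquad(\phi+\infty)_{(c)}=\phi+c,\qquad(-\infty)_{(c)}=-\infty .
\]

\begin{theorem}\label{thm:main}
The formulas
\[
h_\psi=\lim_{M\to\infty}h_{\max(\psi,V-M)},\qquad h_{\phi+\infty}(u)=I(u)-2I_\phi(P[\phi](u)),\qquad h_{-\infty}=I
\]
define a bijection from $\Bc$ onto the set of Busemann functions of $(\Ec^1,d_1)$.

If $\xi\ne-\infty$, then $h_{\xi_j}\to h_\xi$ pointwise if and only if $(\xi_j)_{(c)}\to\xi_{(c)}$ in capacity for all $c\ge0$. When $\xi_j$ and $\xi$ are $\theta$-psh functions, this is equivalent to $\xi_j\to\xi$ in capacity.
\end{theorem}

Thus the Busemann boundary is $\Bc\setminus\Ec^1$. We write $\xi_j\to\xi$ \emph{in $\Bc$} when $h_{\xi_j}\to h_\xi$ pointwise.

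The Busemann functions of any metric space carry a distance, possibly infinite:
\[
D(\xi,\zeta)=\tfrac12\big(\sup(h_\xi-h_\zeta)-\inf(h_\xi-h_\zeta)\big).
\]
It extends $d_1$, and is one half of the detour metric of \cite{Wal}. The classes of the relation $D<\infty$ are called \emph{parts}.

\begin{theorem}\label{thm:parts}
The part containing a model potential $\phi$ is $\Ec^1(X,\theta,\phi)$, and on this part
\[
D(\psi,\chi)=I_\phi(\psi)+I_\phi(\chi)-2I_\phi(P(\psi,\chi)).
\]
Potentials $\psi,\chi$ in a common part satisfy $P[\psi]=P[\chi]$. Each point $\phi+\infty$ is a part by itself, and so is $-\infty$.
\end{theorem}

The right hand side is the metric studied by Trusiani \cite{Tru}. The closest precedent for these two theorems is finite dimensional. Satake compactifications of symmetric spaces are horofunction compactifications for suitable Finsler metrics \cite{KL,HSWW}, and their boundary components are smaller symmetric spaces. Here the spaces $\Ec^1(X,\theta,\phi)$ play the role of boundary components.

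Previous work on $\Ec^1$ at infinity has concentrated on weak geodesic rays, because of their role in K-stability \cite{BBJ,DX22,DZ}. It led to the chordal metric on rays \cite{DL} and to the metric $d_{\mathcal S}$ on singularity types \cite{DDL4}. Both measure linear rates of divergence, while a Busemann function records the bounded term in the distance. To our knowledge the Busemann boundary of $\Ec^1$ has not been determined before, even for a K\"ahler class.

Our next result places the Ross--Witt Nystr\"om correspondence in this picture. Let $t\mapsto u_t$ be a finite energy weak geodesic ray from $V$. Put $\tau^+=\sup_Xu_1$, and let $\hat u_\tau=\inf_{t>0}(u_t-t\tau)$ be its test curve.

\begin{theorem}\label{thm:rays}
For every $\tau<\tau^+$ we have $u_t-\tau t\to\hat u_\tau+\infty$ in $\Bc$ as $t\to\infty$. More generally, let $[0,T_j]\ni t\mapsto u^j_t$ be finite energy weak geodesic segments from $V$, with $T_j\to\infty$ and $d_1(u^j_t,u_t)\to0$ for each $t$. Then
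\[
u^j_{T_j}-\tau T_j\to\hat u_\tau+\infty\quad\text{in }\Bc,\qquad\tau<\tau^+ .
\]
\end{theorem}

We draw two consequences when $\theta=\omega$, so that $V=0$. The first obtains the test curve of a destabilizing ray directly from a destabilizing sequence. Let $\mathcal K$ be the K-energy, with $\mathcal K(0)=0$.

\begin{coro}\label{cor:K}
Let $w_j$ be K\"ahler potentials with $\sup_Xw_j=0$, $T_j:=d_1(0,w_j)\to\infty$ and $\mathcal K(w_j)\le CT_j$. After passing to a subsequence, there is a unit speed finite energy ray $u_t$ with $\mathcal K(u_t)\le Ct$, such that $P(0,w_j-\tau T_j)\to\hat u_\tau$ in capacity for every $\tau<0$.
\end{coro}

\begin{coro}\label{cor:p}
Let $p>1$, and let $u_t$ be a weak geodesic ray from $0$ in $\Ec^p(X,\omega)$ of unit $d_p$-speed. For every bounded $\omega$-psh function $u$,
\[
\lim_{t\to\infty}\big(d_p(u,u_t)-t\big)=(p-1)\int_\R|\tau|^{p-2}\Big(\id_{\{\tau<0\}}I(u)-\id_{\{\tau<\tau^+\}}I_{\hat u_\tau}\big(P[\hat u_\tau](u)\big)\Big)d\tau .
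\]
\end{coro}

Bounded potentials are dense in $\Ec^p$. For $p=2$ this therefore determines the Busemann functions of all rays in the completed Mabuchi space, which is CAT(0) by \cite{Dar17}.

The main analytic point is Proposition \ref{prop:trunc}: replacing $\psi$ by $\max(\psi,V-M)$ changes $h_\psi$ by $O(1/M)$, however singular $\psi$ is. The results have two limitations. We classify Busemann functions, and there are other horofunctions (Example \ref{ex}), which we do not classify. We also prove no new existence theorem for canonical metrics.

\paragraph{Organization.} Section \ref{sec:prelim} states the known results that we use. Theorems \ref{thm:main} and \ref{thm:parts} are proved in Section \ref{sec:boundary}, except for the fact that $h_{\phi+\infty}$ is a Busemann function. That fact, Theorem \ref{thm:rays} and the corollaries are proved in Section \ref{sec:rays}.

\section{Preliminaries}\label{sec:prelim}

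We write $\PSH$ for the set of $\theta$-psh functions, including the constant $-\infty$, which has mass $0$. We put $\theta_\psi=\theta+dd^c\psi$ and $V=\sup\{\psi\in\PSH:\psi\le0\}$, so that $\psi\le V+\sup_X\psi$. The set of potentials with minimal singularities is $\Ec^\infty$. They have mass $1$ and are locally bounded on the ample locus $\Omega$, a dense Zariski open set. For $M>0$ we abbreviate
\[
\psi^M=\max(\psi,V-M).
\]

\subsection{Non-pluripolar measures and envelopes}

The envelope $P(f)$ is the largest $\theta$-psh function that is at most $f$ outside a pluripolar set. We put $P(a,b)=P(\min(a,b))$, and similarly for more arguments. Further,
\[
P[a](b)=\Big(\lim_{C\to\infty}P(a+C,b)\Big)^*,\qquad P[a]=P[a](V).
\]
Capacity means $\capa(E)=\sup\{\int_E\omega_v^n:v\in\PSH(X,\omega),\,-1\le v\le0\}$. Convergent monotone sequences of potentials converge in capacity, and $\capa\{\psi<\sup_X\psi-t\}\le C/t$ uniformly in $\psi\not\equiv-\infty$ \cite{GZ}.

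We use the following facts about $a,b\in\PSH$. See \cite{DDL5} for a survey.
\begin{itemize}
\item[(P1)] Non-pluripolar products are multilinear and local in the plurifine topology. For $a,b\in\Ec^\infty$ we have $\int_{\{a<b\}}\theta_b^n\le\int_{\{a<b\}}\theta_a^n$ \cite{BEGZ}. If $a$ is more singular than $b$, then $\vol(a)\le\vol(b)$ \cite{WN}.
\item[(P2)] If $a\le b$, then $\id_{\{a=b\}}\theta_a^n\le\id_{\{a=b\}}\theta_b^n$. For any $a,b$, the measure $\theta^n_{P(a,b)}$ is carried by $\{P(a,b)=a\}\cup\{P(a,b)=b\}$ \cite{DDL2,DDL5}.
\item[(P3)] If $a\le b$, $\lambda>1$ and $r=P(\lambda a-(\lambda-1)b)\not\equiv-\infty$, then $\theta_r^n$ is carried by $\{r=\lambda a-(\lambda-1)b\}$. If $\vol(a)>0$, then $P(\lambda a-(\lambda-1)V)\not\equiv-\infty$ for some $\lambda>1$ \cite[Section 4]{DDL4}.
\item[(P4)] Suppose $\vol(a)>0$. Then $P[a]$ is a model potential of the same mass. If $b$ is less singular than $a$ and has the same mass, then $P[b]=P[a]$. If $b$ is more singular than $P[a]$ and $b\le a$ holds $\theta_a^n$-almost everywhere, then $b\le a$ \cite[Section 3]{DDL2}.
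\item[(P5)] Suppose $a_j\to a$ in capacity. If $f_j\to f$ in capacity, and these functions are quasi-continuous, non-negative and uniformly bounded, then $\int_Xf\theta_a^n\le\liminf\int_Xf_j\theta_{a_j}^n$ \cite[Section 2]{DDL5}.
\end{itemize}
If $\vol(a)>0$, there are $\sigma\in\PSH$ and $\gamma\in(0,1]$ with
\begin{equation}\label{eq:kahler}
-\infty\not\equiv\sigma\le a,\qquad\theta_\sigma\ge\gamma\omega .
\end{equation}
Indeed, take $\sigma=\lambda^{-1}P(\lambda a-(\lambda-1)V)+(1-\lambda^{-1})\rho$, where $\lambda$ is as in (P3), $\rho\le0$, and $\theta_\rho$ is a K\"ahler current.

\subsection{The energy functionals}

Let $\phi$ be a model potential. For $a$ with the singularity type of $\phi$, set
\[
I_\phi(a)=\frac1{n+1}\sum_{k=0}^n\int_X(a-\phi)\,\theta_a^k\wedge\theta_\phi^{n-k}.
\]
For two such potentials,
\begin{equation}\label{eq:energy}
\int_X(a-b)\theta_a^n\le I_\phi(a)-I_\phi(b)\le\int_X(a-b)\theta_b^n .
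\end{equation}
The functional $I_\phi$ extends to all potentials more singular than $\phi$, with values in $[-\infty,\infty)$. It is increasing, concave, and continuous along decreasing sequences. The set $\Ec^1(X,\theta,\phi)=\{I_\phi>-\infty\}$ consists of potentials of mass $\vol(\phi)$ \cite{DDL5,Tru}.

For $\phi=V$ we get $I$ and $\Ec^1$. From \cite[Sections 2 and 3]{DDL3} we use that $\Ec^1$ is stable under $P(\cdot,\cdot)$, that decreasing sequences with limit in $\Ec^1$ converge for $d_1$, and that
\begin{equation}\label{eq:I1}
C_n^{-1}\int_X|a-b|(\theta_a^n+\theta_b^n)\le d_1(a,b)\le\int_X|a-b|(\theta_a^n+\theta_b^n),
\end{equation}
\begin{equation}\label{eq:lower}
\int_X(b-a)\theta_a^n\le(n+1)(I(b)-I(a))\qquad\text{if }a\le b .
\end{equation}
The capacities associated with $\theta$ and $\omega$ define the same convergence \cite[Theorem 2.8]{DDL1}. Hence \eqref{eq:I1} gives:
\begin{itemize}
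\item[(P6)] If $a_j-V$ and $b_j-V$ are uniformly bounded and $a_j-b_j\to0$ in capacity, then $d_1(a_j,b_j)\to0$.
\end{itemize}

It is convenient to split $d_1$ in two. For $a,b\in\Ec^1$ put
\[
\delta(a,b)=I(a)-I(P(a,b))=\tfrac12\big(d_1(a,b)+I(a)-I(b)\big).
\]
Then $d_1(a,b)=\delta(a,b)+\delta(b,a)$. The function $\delta$ is non-negative, satisfies the triangle inequality, and vanishes when $a\le b$. It is therefore increasing in $a$, decreasing in $b$, and $1$-Lipschitz in each variable. Since $I$ and $P$ are increasing and concave, $c\mapsto\delta(a,b+c)$ is convex.

\subsection{Weak geodesic segments and rays}\label{sec:geod}

Weak geodesics in $\Ec^1$ have constant $d_1$-speed, and $I$ is affine along them \cite[Section 3.3]{DDL3}. If $u_t$ is a weak geodesic, so is $u_t-\tau t$. When $u_0=V$ it follows that
\begin{equation}\label{eq:linear}
\delta(u_t-\tau t,V)=t\,\delta(u_1-\tau,V),\qquad\delta(V,u_t-\tau t)=t\,\delta(V,u_1-\tau).
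\end{equation}

For a finite energy ray from $V$ we have $\sup_Xu_t=\tau^+t$, and $\hat u_\tau$ is a model potential for $\tau<\tau^+$. See \cite[Section 4]{DDL3} for minimal singularities, and \cite[Section 3]{DX22}, \cite[Section 3]{DZ} in general.

Conversely, let $\tau\mapsto\psi_\tau\in\PSH$ be concave, equal to $V$ for $\tau\ll0$, and identically $-\infty$ exactly when $\tau>\tau_0$. Then there is a weak geodesic ray from $V$ with $\tau^+=\tau_0$ and $\hat u_\tau=P[\psi_\tau]$ for $\tau<\tau_0$ \cite[Section 4.2]{DDL3}.

\section{The Busemann boundary of $(\Ec^1,d_1)$}\label{sec:boundary}

\subsection{Singular potentials as functions on $\Ec^1$}

For $\psi\in\PSH$ and $u\in\Ec^1$ define
\[
\delta(\psi,u)=\inf\{\delta(w,u):w\in\Ec^1,\ w\ge\psi\},\qquad F_\psi(u)=\delta(\psi,V)-\delta(\psi,u).
\]
Both are $1$-Lipschitz in $u$. For $w\in\Ec^1$ we have
\[
F_w(u)=I(P(u,w))-I(P(V,w)),\qquad h_w=I-2F_w .
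\]

\begin{lemma}\label{lem:decr}
If $w_j\in\Ec^1$ decreases to $\psi\in\PSH$, then $\delta(w_j,u)\to\delta(\psi,u)$. Moreover,
\begin{equation}\label{eq:cut}
\delta(P(\psi,v),u)=\delta(\psi,P(u,v))-\delta(\psi,v),\qquad u,v\in\Ec^1 .
\end{equation}
\end{lemma}

\begin{proof}
If $w\in\Ec^1$ and $w\ge\psi$, then $\delta(\psi,u)\le\delta(w_j,u)\le\delta(\max(w_j,w),u)\to\delta(w,u)$. This proves the first claim. For $\psi\in\Ec^1$ both sides of \eqref{eq:cut} equal $I(P(\psi,v))-I(P(\psi,u,v))$. The general case follows because $P(\psi^M,v)$ decreases to $P(\psi,v)$.
\end{proof}

So the limit defining $h_\psi$ exists and equals $I-2F_\psi$. We now compute it in terms of the \emph{contact mass}
\[
m(\psi,u)=\int_{\{P(\psi,u)=u\}}\theta_{P(\psi,u)}^n,\qquad u\in\Ec^\infty .
\]
The next lemma is a variant of the differentiation formulas in \cite{BB10} and \cite[Proposition 3.2]{DDL3}.

\begin{lemma}\label{lem:contact}
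If $\psi$ has the singularity type of a model potential $\phi$, and $u\in\Ec^\infty$, then
\[
I_\phi(\psi)-I_\phi(P(\psi,u))=\int_0^\infty m(\psi,u+c)\,dc .
\]
\end{lemma}

\begin{proof}
Put $p_c=P(\psi,u+c)$ and $g(c)=I_\phi(p_c)$. Each $p_c$ has the singularity type of $\phi$, and $p_c=\psi$ for large $c$. For $s>0$ we have $0\le p_{c+s}-p_c\le s$, so $g$ is Lipschitz. On $\{p_c=\psi\}$ we have $p_{c+s}=p_c$, and on $\{p_c=u+c\}$ we have $p_c-p_{c-s}\ge s$. By \eqref{eq:energy} and (P2),
\[
g(c+s)-g(c)\le s\,m(\psi,u+c)\le g(c)-g(c-s).
\]
Hence $g'(c)=m(\psi,u+c)$ wherever $g$ is differentiable.
\end{proof}

\begin{prop}\label{prop:trunc}
Let $\psi\in\PSH$ and $u\in\Ec^\infty$. Then
\[
\delta(\psi,u)=\int_0^\infty m(\psi,u+c)\,dc .
\]
If $C\ge1$, $\psi\le V+C$, $u\ge V-C$ and $M\ge3C+1$, then
\begin{equation}\label{eq:trunc}
0\le\delta(\psi^M,u)-\delta(\psi,u)\le\frac{2^{n+2}C^2}{M-C-1}.
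\end{equation}
\end{prop}

\begin{proof}
Put $\eta=2C/(M-C-1)\le1$. We claim that
\begin{equation}\label{eq:claim}
0\le m(\psi^M,u)-m(\psi,u)\le(1+\eta)^n-1\le2^n\eta .
\end{equation}
Granting this, apply it to $u+c$ and integrate over $c\ge0$. Both masses vanish for $c>2C$, so Lemma \ref{lem:contact} with $\phi=V$ gives
\[
0\le\delta(\psi^M,u)-\int_0^\infty m(\psi,u+c)\,dc\le2^{n+1}C\eta .
\]
Letting $M\to\infty$ proves the formula for $\delta(\psi,u)$, and then \eqref{eq:trunc} follows.

If $\psi\equiv-\infty$, both masses in \eqref{eq:claim} vanish. Assume $\psi\not\equiv-\infty$. The first inequality follows from (P2), since $P(\psi,u)\le P(\psi^M,u)\le u$. For the second we use an envelope of the kind introduced in \cite{DDL4}. Set
\[
p=P(\psi^M,u),\qquad r=P((1+\eta)p-\eta u).
\]
Then $r\in\Ec^\infty$ and $r\le p$. By (P3), $\theta_r^n$ is carried by the set where equality holds in $(r+\eta u)/(1+\eta)\le p$. Multilinearity and (P2) give $\theta_r^n\le(1+\eta)^n\theta_p^n$. On that same set, $r<u$ implies $p<u$. Both measures have mass $1$, so
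\begin{equation}\label{eq:rmass}
\int_{\{r=u\}}\theta_r^n\ge1-(1+\eta)^n\big(1-m(\psi^M,u)\big)\ge m(\psi^M,u)-\big((1+\eta)^n-1\big).
\end{equation}

Next we glue the singularities of $\psi$ into $r$. The plurifine open sets
\[
O=\Omega\cap\{\psi<V-M+1\},\qquad O'=\Omega\cap\{\psi>V-M\}
\]
cover $\Omega$. On $O$ we have $u-\psi^M>M-C-1$, hence $r\le\psi^M-\eta(u-\psi^M)\le\psi^M-2C$. Define
\[
a=\max(r,\psi^M-2C),\qquad q=a+\psi-\psi^M\quad\text{on }\Omega .
\]
We have $a=\psi^M-2C$ on $O$, and $\psi=\psi^M>-\infty$ on $O'$. By plurifine locality, the current $\theta_q=\theta_a+\theta_\psi-\theta_{\psi^M}$ equals $\theta_\psi$ on $O$ and $\theta_a$ on $O'$. It is therefore positive, and $q$ agrees almost everywhere with a $\theta$-psh function $\tilde q$. The identity $\tilde q+\psi^M=a+\psi$ between quasi-psh functions then holds everywhere on $\Omega$, so $q=\tilde q$. Being bounded above, $q$ extends to an element of $\PSH$.

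Since $a\le\psi^M$ and $a\le u$, we have $q\le\psi$ and $q\le u$. Thus $q\le P(\psi,u)$. At a point of $\Omega$ where $r=u$ we have $\psi^M\ge u>V-M$. Such a point lies in $O'$, and there $r=a=q=P(\psi,u)=u$. By (P2) and locality, on this set
\[
\theta_r^n\le\theta_a^n=\theta_q^n\le\theta^n_{P(\psi,u)} .
\]
So $m(\psi,u)\ge\int_{\{r=u\}}\theta_r^n$, and \eqref{eq:rmass} gives \eqref{eq:claim}.
\end{proof}

\begin{coro}\label{cor:cont}
\textup{(i)} If $\vol(\psi)=0$, then $F_\psi=0$.

\textup{(ii)} Suppose $a_j,b_j\in\PSH$ are uniformly bounded above, and $a_j^M-b_j^M\to0$ in capacity for each $M$. Then $\delta(a_j,u)-\delta(b_j,u)\to0$ for all $u\in\Ec^1$.

\textup{(iii)} If $\psi_j\to\psi\not\equiv-\infty$ in capacity, then $\delta(\psi_j,u)\to\delta(\psi,u)$ for all $u\in\Ec^1$.
\end{coro}

\begin{proof}
By density it suffices to take $u\in\Ec^\infty$. Part (i) holds because $m(\psi,u+c)\le\vol(\psi)$. Part (ii) follows from (P6) and \eqref{eq:trunc}. In (iii) the numbers $\sup_X\psi_j$ are bounded, so (ii) applies.
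\end{proof}

For arbitrary $\psi,\chi\in\PSH$ put $\delta(\psi,\chi)=\sup_M\delta(\psi,\chi^M)\in[0,\infty]$. This agrees with the earlier definition when $\chi\in\Ec^1$.

\begin{coro}\label{cor:rel}
If $\psi\in\Ec^1(X,\theta,\phi)$ and $\chi\in\PSH$, then $\delta(\psi,\chi)=I_\phi(\psi)-I_\phi(P(\psi,\chi))$.
\end{coro}

\begin{proof}
Lemma \ref{lem:contact} and Proposition \ref{prop:trunc} give this for the pair $\max(\psi,\phi-k)$, $\chi^M$. Let $k\to\infty$, using Corollary \ref{cor:cont}(iii), and then let $M\to\infty$. All the arguments of $I_\phi$ decrease in both steps.
\end{proof}

We turn to the points $\phi+\infty$. Set $F_{\phi+\infty}(u)=I_\phi(P[\phi](u))$. In particular
\begin{equation}\label{eq:const}
F_{\phi+\infty}(V+s)=s\vol(\phi),\qquad s\in\R .
\end{equation}
Now $h_\xi=I-2F_\xi$ for every $\xi\in\Bc$. For $c\ge0$ and $u\in\Ec^1$ with $u\le V+c$, we claim that
\begin{equation}\label{eq:local}
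F_\xi(u)=F_{\xi_{(c)}}(u),\qquad\delta(\xi_{(c)},u)=F_\xi(V+c)-F_\xi(u).
\end{equation}
When $\xi\in\PSH$, the first identity follows from \eqref{eq:cut}. When $\xi=\phi+\infty$, note that $P[\phi](u)\le P[\phi](V+c)=\phi+c$, so $P[\phi](u)=P(\phi+c,u)$. Corollary \ref{cor:rel} then gives $F_{\phi+c}(u)=I_\phi(P[\phi](u))$. The second identity follows from the first, as $\delta(\xi_{(c)},V+c)=0$.

\subsection{Convergence in capacity}

We now prove a converse of Corollary \ref{cor:cont}(iii). The first step is a quantitative domination principle, in the spirit of the capacity comparisons in \cite{Lu}.

\begin{lemma}\label{lem:cap}
Let $\vol(\psi)>0$, $C\ge0$ and $\varepsilon\in(0,1)$. There are $A,L>0$ such that
\[
\capa\{b>a+\varepsilon\}\le\varepsilon+L\big(\delta(b,V-A)-\delta(a,V-A)\big)
\]
for all $a,b\in\PSH$ with $\max(a,\psi)\le b\le V+C$.
\end{lemma}

\begin{proof}
Choose $\sigma\le\psi$ and $\gamma$ as in \eqref{eq:kahler}. Choose $B>0$ such that the complement of $G=\{\sigma>V-B\}$ has capacity at most $\varepsilon$. Put $A=B+1$, $K=B+C+1$ and $t=\varepsilon/(2K)$.

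For $N\ge A$ let $z=\max(a^N,P(b^N,V-A))$. Then $a^N\le z\le b^N$ and $P(z,V-A)=P(b^N,V-A)$. Therefore
\begin{equation}\label{eq:z}
I(b^N)-I(z)=\delta(b^N,V-A)-\delta(z,V-A)\le\delta(b^N,V-A)-\delta(a^N,V-A).
\end{equation}

Given $v\in\PSH(X,\omega)$ with $-1\le v\le0$, set
\[
\rho=\max(\sigma+\gamma v,\,b^N-K),\qquad y=(1-t)b^N+t\rho-\varepsilon/2 .
\]
Then $y\in\Ec^\infty$ and $b^N-\varepsilon\le y\le b^N-\varepsilon/2$. On $G$ we have $\rho=\sigma+\gamma v$, so $\theta_y^n\ge(t\gamma)^n\omega_v^n$ there.

We have $z\le\max(a,V-A)$, while $b>V-A+1$ on $G$. Hence $G\cap\{b>a+\varepsilon\}\subset\{z<y\}$. By (P1) and \eqref{eq:lower},
\[
(t\gamma)^n\int_{G\cap\{b>a+\varepsilon\}}\omega_v^n\le\int_{\{z<y\}}\theta_z^n\le\frac2\varepsilon\int_X(b^N-z)\theta_z^n\le\frac{2(n+1)}\varepsilon\big(I(b^N)-I(z)\big).
\]
Now use \eqref{eq:z}, let $N\to\infty$, and take the supremum over $v$.
\end{proof}

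\begin{prop}\label{prop:cap}
Let $\psi_j\in\PSH$ be uniformly bounded above, and let $\vol(\psi)>0$. Suppose that for all $M,A>0$,
\[
\delta(\psi_j,\psi^M)\to0,\qquad\delta(\psi_j,V-A)\to\delta(\psi,V-A).
\]
Then $\psi_j\to\psi$ in capacity.
\end{prop}

\begin{proof}
Fix $C\ge0$ with $\psi_j,\psi\le V+C$. Apply Lemma \ref{lem:cap} to $b=\psi^M$ and $a=P(\psi_j,\psi^M)$. By \eqref{eq:cut},
\[
\delta(a,V-A)\ge\delta(\psi_j,V-A)-\delta(\psi_j,\psi^M).
\]
Since $\{\psi>\psi_j+\varepsilon\}\subset\{b>a+\varepsilon\}$, we get
\[
\limsup_j\capa\{\psi>\psi_j+\varepsilon\}\le\varepsilon+L\big(\delta(\psi^M,V-A)-\delta(\psi,V-A)\big).
\]
The last term tends to $0$ as $M\to\infty$, and $\varepsilon$ is arbitrary. So $(\psi-\psi_j)_+\to0$ in capacity.

Put $b_j=\max(\psi_j,\psi)$. Corollary \ref{cor:cont}(ii) now shows that $\delta(b_j,V-A)\to\delta(\psi,V-A)$ for all $A$. Lemma \ref{lem:cap}, with $a=\psi$ and $b=b_j$, gives $(\psi_j-\psi)_+\to0$ in capacity.
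\end{proof}

\begin{theorem}\label{thm:top}
For $\xi_j,\xi\in\Bc$ with $\xi\ne-\infty$, the following are equivalent:
\begin{itemize}
\item[(i)] $(\xi_j)_{(c)}\to\xi_{(c)}$ in capacity for all $c\ge0$;
\item[(ii)] $F_{\xi_j}\to F_\xi$ pointwise;
\item[(iii)] $\liminf_jF_{\xi_j}\ge F_\xi$ pointwise, and $F_{\xi_j}(V+s)\to F_\xi(V+s)$ for all $s\in\R$.
\end{itemize}
For $\xi_j,\xi\in\PSH$ these conditions are equivalent to $\xi_j\to\xi$ in capacity. The map $\xi\mapsto F_\xi$ is injective on $\Bc$.
\end{theorem}

\begin{proof}
Each $u\in\Ec^1$ lies below some $V+c$. So (i) implies (ii), by \eqref{eq:local} and Corollary \ref{cor:cont}(iii). Clearly (ii) implies (iii).

Assume (iii), and put $\psi_j=(\xi_j)_{(c)}$ and $\psi=\xi_{(c)}$. By \eqref{eq:local}, we have $\delta(\psi_j,V-A)\to\delta(\psi,V-A)$ and $\limsup_j\delta(\psi_j,\psi^M)\le\delta(\psi,\psi^M)=0$. As $\vol(\psi)>0$, Proposition \ref{prop:cap} gives (i).

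Let $\xi_j,\xi\in\PSH$. Convergence in capacity implies (ii) by Corollary \ref{cor:cont}(iii). Conversely, assume (i) and take $c>\sup_X\xi+1$. Then $q_j=P(\xi_j,V+c)$ tends to $\xi$ in capacity, hence in $L^1$. By the Hartogs lemma, $q_j\le V+c-1$ for large $j$. For such $j$ and small $s>0$, the function $(1-s)q_j+s\xi_j$ lies below both $\xi_j$ and $V+c$, hence below $q_j$. Thus $q_j=\xi_j$.

Finally, the truncations of a point of $\Bc$ determine it. Injectivity follows by applying (ii)$\Rightarrow$(i) to a constant sequence.
\end{proof}

\subsection{From almost geodesics to potentials}

We first reduce an arbitrary almost geodesic to two monotone limits.

\begin{prop}\label{prop:almost}
Let $(w_j)$ be an almost geodesic, and put $v_i=\lim_{j\to\infty}P(w_i,\dots,w_j)\in\PSH$. Then $(v_i)$ is increasing, and $\lim_jF_{w_j}=\lim_iF_{v_i}$ pointwise. In particular both limits exist.
\end{prop}

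\begin{proof}
Fix $u\in\Ec^1$ and set
\[
e_j(u)=\delta(u,w_j)-\sum_{k<j}\delta(w_k,w_{k+1}).
\]
By the triangle inequality this sequence is decreasing. It is bounded below, because $\delta(u,w_j)\ge\delta(w_0,w_j)-\delta(w_0,u)$ and
\[
\sum_{k<j}\delta(w_k,w_{k+1})-\delta(w_0,w_j)=\frac12\Big(\sum_{k<j}d_1(w_k,w_{k+1})-d_1(w_0,w_j)\Big).
\]
So $\varepsilon_i(u):=e_i(u)-\lim_je_j(u)$ tends to $0$. Also $F_{w_j}(u)=I(u)-e_j(u)+e_j(V)$ converges.

Write $p_{ij}=P(w_i,\dots,w_j)$. We have $I(p_{ik})-I(p_{i,k+1})=\delta(p_{ik},w_{k+1})\le\delta(w_k,w_{k+1})$. Summing over $k$ gives $\delta(w_i,p_{ij})\le\sum_{k=i}^{j-1}\delta(w_k,w_{k+1})$. Therefore
\[
\delta(u,w_j)\le\delta(u,p_{ij})\le\delta(u,w_i)+\sum_{k=i}^{j-1}\delta(w_k,w_{k+1})\le\delta(u,w_j)+\varepsilon_i(u).
\]
Using this for $u$ and for $V$, we obtain $|F_{w_j}(u)-F_{p_{ij}}(u)|\le\varepsilon_i(u)+\varepsilon_i(V)$. Let $j\to\infty$, using Lemma \ref{lem:decr}, and then let $i\to\infty$. The monotonicity of $(v_i)$ is clear.
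\end{proof}

\begin{prop}\label{prop:incr}
Let $(v_i)$ be an increasing sequence in $\PSH$. Then $F_{v_i}\to F_\xi$ for some $\xi\in\Bc$. If some $v_i$ has positive mass and $\sup_Xv_i\to\infty$, then $\phi=(\sup_iP(v_i,V))^*$ is a model potential and $\xi=\phi+\infty$.
\end{prop}

\begin{proof}
If all $v_i$ have zero mass, then $\xi=-\infty$ by Corollary \ref{cor:cont}(i). Otherwise we may assume that all have positive mass. If they are uniformly bounded above, then $\xi=(\sup_iv_i)^*$ by Corollary \ref{cor:cont}(iii).

Suppose $\sup_Xv_i\to\infty$. Fix $c\ge0$, and put $q_i=P(v_i,V+c)$ and $\psi_c=(\sup_iq_i)^*$. By (P2), the function
\[
f_i=\min(V+c-q_i,1)\cdot\min\big((v_i-V-c)_+,1\big)
\]
vanishes $\theta^n_{q_i}$-almost everywhere. Since $\capa\{v_i\le c+1\}\to0$, we have $f_i\to\min(V+c-\psi_c,1)$ in capacity. By (P5), $\theta_{\psi_c}^n$ is carried by $\{\psi_c=V+c\}$. On this set $P[\psi_c]+c\le\psi_c$, so the same holds everywhere by (P4). The opposite inequality is clear. Thus $\psi_c=P[\psi_c]+c$.

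As $\psi_0\le\psi_c\le\psi_0+c$, it follows that $\phi=\psi_0$ is model and $\psi_c=\phi+c$. Theorem \ref{thm:top} gives $v_i\to\phi+\infty$ in $\Bc$.
\end{proof}

In particular, if $\vol(\psi)>0$, then
\begin{equation}\label{eq:shift}
\psi+i\to P[\psi]+\infty\quad\text{in }\Bc\text{ as }i\to\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:almost} and \ref{prop:incr}, every Busemann function is some $h_\xi$. Injectivity and the statements about convergence are in Theorem \ref{thm:top}. For $\psi\in\PSH$, including $\psi\equiv-\infty$, the decreasing sequence $(\psi^j)_j$ is an almost geodesic. So $h_\psi$ is a Busemann function. The same holds for $h_{\phi+\infty}$ by Corollary \ref{cor:realize} below.
\end{proof}

\begin{example}\label{ex}
Not every horofunction is a Busemann function. On $\mathbb P^1$, with $dd^c\log|z|$ the unit Dirac mass, take $\theta=dd^cg$ for $g=\frac12\log(1+|z|^2)$. Put
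\[
w_j=\max\big(j^{-1}\log(|z^j-1|/2)-g,\,-1\big).
\]
Then $-1\le w_j\le0$, and $w_j\to w=\log^+|z|-g\ge-\frac12\log2$ almost everywhere. The measure $\theta_{w_j}$ is carried by $\{w_j=-1\}$. By \eqref{eq:I1} and (P6), no subsequence converges in capacity. Moreover $F_{w_j}(-2)\le-1$, whereas $F_{-\infty}=0$. By Theorem \ref{thm:main}, no limit of a subsequence of $h_{w_j}$ is a Busemann function.
\end{example}

\subsection{The parts of the boundary}

\begin{proof}[Proof of Theorem \ref{thm:parts}]
The number $D(\xi,\zeta)$ is the oscillation of $F_\xi-F_\zeta$ on $\Ec^1$. For $\psi,\chi\in\PSH$ we have
\[
\sup_{u\in\Ec^1}\big(\delta(\psi,u)-\delta(\chi,u)\big)=\delta(\psi,\chi).
\]
One inequality follows by taking $u=\chi^M$. The other follows by letting $M\to\infty$ in $\delta(\psi,u)\le\delta(\psi,\chi^M)+\delta(\chi^M,u)$. Hence
\begin{equation}\label{eq:D}
D(\psi,\chi)=\delta(\psi,\chi)+\delta(\chi,\psi).
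\end{equation}

For $\psi\in\PSH$, the function $s\mapsto F_\psi(V+s)$ is constant for large $s$. By \eqref{eq:const}, $D(\psi,\phi+\infty)=\infty$.

Suppose $D(\phi+\infty,\phi'+\infty)<\infty$. By \eqref{eq:local},
\[
F_{\phi+\infty}(\phi^M)=0,\qquad F_{\phi'+\infty}(\phi^M)=-\delta(\phi',\phi^M),
\]
so $\delta(\phi',\phi)<\infty$. Corollary \ref{cor:rel} gives $P(\phi',\phi)\in\Ec^1(X,\theta,\phi')$. By (P4), $\phi'=P[P(\phi',\phi)]\le\phi$. By symmetry $\phi=\phi'$. Thus each $\phi+\infty$ is a part by itself.

Adding the same constant to $\psi$ and $\chi$ does not change $D(\psi,\chi)$. Also, $D$ is lower semicontinuous for convergence in $\Bc$. So for potentials of positive mass \eqref{eq:shift} gives
\[
D(P[\psi]+\infty,P[\chi]+\infty)\le D(\psi,\chi),\qquad\infty=D(P[\psi]+\infty,-\infty)\le D(\psi,-\infty).
\]
Hence $-\infty$ is a part by itself, and $D(\psi,\chi)<\infty$ implies $P[\psi]=P[\chi]$.

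Finally, suppose $D(\phi,\chi)<\infty$ with $\phi$ model. Then $P[\chi]=\phi$, so $\chi$ is more singular than $\phi$. By Corollary \ref{cor:rel},
\[
I_\phi(\chi)\ge I_\phi(P(\phi,\chi))=-\delta(\phi,\chi)>-\infty .
\]
Conversely, if $\chi\in\Ec^1(X,\theta,\phi)$, then $P(\phi,\chi)\ge\chi-C$ for some $C$. So $D(\phi,\chi)<\infty$, by \eqref{eq:D} and Corollary \ref{cor:rel}. These two statements also give the formula for $D$ on this part.
\end{proof}

\section{Weak geodesic rays at infinity}\label{sec:rays}

\subsection{From rays to boundary points and back}

\begin{prop}\label{prop:ray}
Let $u_t$ be a finite energy weak geodesic ray from $V$. As $t\to\infty$, the functions $F_{u_t-\tau t}$ converge pointwise to $F_{\hat u_\tau+\infty}$ if $\tau<\tau^+$, to $F_{\hat u_{\tau^+}}$ if $\tau=\tau^+$, and to $0$ if $\tau>\tau^+$.
\end{prop}

\begin{proof}
The curve $w_t=u_t-\tau t$ is a $d_1$-geodesic from $V$. So $h_{w_t}$ is decreasing in $t$, and it suffices to consider integer times. The function $t\mapsto u_t-\tau^+t$ is convex and bounded above, hence decreasing. Lemma \ref{lem:decr} settles the cases $\tau\ge\tau^+$.

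Let $\tau<\tau^+$, and let $v_i$ be as in Proposition \ref{prop:almost}. For $\tau\le\tau'<\tau^+$ we have
\[
v_i\ge\hat u_{\tau'}+(\tau'-\tau)i .
\]
So $v_i\ge\hat u_\tau$ has positive mass, and $\sup_Xv_i\to\infty$. Given $t>0$, choose an integer $j$ with $\max(i,t)\le j\le t+i+1$. Then $v_i\le w_j\le w_t+(\tau^+-\tau)(i+1)$. Taking the infimum over $t$ shows that $v_i$ has the singularity type of $\hat u_\tau$. As $\hat u_\tau$ is model, $P(v_i,V)=\hat u_\tau$. Propositions \ref{prop:almost} and \ref{prop:incr} finish the proof.
\end{proof}

\begin{coro}\label{cor:realize}
For every model potential $\phi$, some weak geodesic ray from $V$ converges to $\phi+\infty$ in $\Bc$.
\end{coro}

\begin{proof}
By (P3), choose $\lambda>1$ with $P(\lambda\phi-(\lambda-1)V)\not\equiv-\infty$. Put
\[
\psi_\tau=P\big(V+(1+\tau)_+(\phi-V)\big)\quad\text{for }\tau\le\lambda-1,
\]
and $\psi_\tau=-\infty$ for $\tau>\lambda-1$. Since $\phi\le V$, the obstacle is concave in $\tau$, and hence so is $\psi_\tau$. Section \ref{sec:geod} provides a ray with $\tau^+=\lambda-1>0$ and $\hat u_0=P[\phi]=\phi$. Apply Proposition \ref{prop:ray} with $\tau=0$.
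\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rays}]
The first statement is contained in Proposition \ref{prop:ray}. Put $w_j=u^j_{T_j}-\tau T_j$ and $\xi=\hat u_\tau+\infty$. We verify condition (iii) of Theorem \ref{thm:top}.

For $t\le T_j$, the point $u^j_t-\tau t$ lies on a $d_1$-geodesic from $V$ to $w_j$. So $h_{w_j}\le h_{u^j_t-\tau t}$. Letting $j\to\infty$ and then $t\to\infty$ gives $\liminf_jF_{w_j}\ge F_\xi$.

The convex functions $G_j(x)=\delta(u_1^j-x,V)$ converge pointwise to $G(x)=\delta(u_1-x,V)$. By \eqref{eq:linear},
\[
F_{w_j}(V+s)=T_j\big(G_j(\tau)-G_j(\tau+s/T_j)\big),\qquad F_{u_t-\tau t}(V+s)=t\big(G(\tau)-G(\tau+s/t)\big).
\]
By Proposition \ref{prop:ray} and \eqref{eq:const}, the second expression tends to $s\vol(\hat u_\tau)$ for every real $s$. So $G$ is differentiable at $\tau$, with $G'(\tau)=-\vol(\hat u_\tau)$.

Fix $s\ne0$ and $\varepsilon>0$. For large $j$, the slope of $G_j$ between $\tau$ and $\tau+s/T_j$ lies between its slopes on $[\tau-\varepsilon,\tau]$ and $[\tau,\tau+\varepsilon]$. Letting $j\to\infty$ and then $\varepsilon\to0$, we conclude that $F_{w_j}(V+s)\to-sG'(\tau)=F_\xi(V+s)$.
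\end{proof}

\subsection{Two applications in K\"ahler classes}

In this subsection $\theta=\omega$.

\begin{proof}[Proof of Corollary \ref{cor:K}]
The extraction of the ray is standard; see \cite{DH,BBJ}. Let $[0,T_j]\ni t\mapsto u^j_t$ be the weak geodesic from $0$ to $w_j$. The K-energy is convex along it \cite{BB17}, so $\mathcal K(u^j_t)\le Ct$. The extended K-energy is $d_1$-lower semicontinuous, and its sublevel sets meet closed $d_1$-balls in compact sets. Moreover, $d_1$-limits of weak geodesics are weak geodesics \cite{BBEGZ,BDL}.

By the Arzel\`a--Ascoli theorem, a subsequence converges to a unit speed ray $u_t$ with $\mathcal K(u_t)\le Ct$. The function $t\mapsto\sup_Xu^j_t$ is linear \cite[Section 2.3]{DDL3}, so it vanishes, and $\tau^+=0$. Theorem \ref{thm:rays} gives $w_j-\tau T_j\to\hat u_\tau+\infty$ in $\Bc$ for $\tau<0$. Now apply Theorem \ref{thm:main} with $c=0$.
\end{proof}

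\begin{proof}[Proof of Corollary \ref{cor:p}]
Put $\Delta_s(a,b)=\delta(b-s,a)$ for $s>0$, and $\Delta_s(a,b)=\delta(a,b-s)$ for $s<0$. We first show that
\begin{equation}\label{eq:dp}
d_p(a,b)^p=p(p-1)\int_\R|s|^{p-2}\Delta_s(a,b)\,ds,\qquad a,b\in\Ec^p .
\end{equation}
Suppose $a,b$ are K\"ahler potentials, and let $\dot v$ be the initial velocity of the weak geodesic joining them in unit time. By \cite{Dar15}, $d_q(a,b-s)^q=\int_X|\dot v-s|^q\omega_a^n$ for all $q\ge1$, and $I(b)-I(a)=\int_X\dot v\,\omega_a^n$. Hence
\[
\delta(b-s,a)=\int_X(\dot v-s)_+\omega_a^n,\qquad\delta(a,b-s)=\int_X(s-\dot v)_+\omega_a^n,
\]
and \eqref{eq:dp} follows from Fubini's theorem.

In general take K\"ahler potentials $a_k\searrow a$ and $b_k\searrow b$. They converge for $d_p$ \cite{Dar15}. By Fatou's lemma, the integral in \eqref{eq:dp} is finite for every pair in $\Ec^p$. Since $\Delta_s(a_k,b_k)\le\Delta_s(a,b_1)+\Delta_s(a_1,b)$, dominated convergence proves \eqref{eq:dp}.

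Substituting $s=\tau t$ gives
\begin{equation}\label{eq:gt}
\frac{d_p(u,u_t)^p-t^p}{p\,t^{p-1}}=(p-1)\int_\R|\tau|^{p-2}g_t(\tau)\,d\tau,
\end{equation}
where
\[
g_t(\tau)=\Delta_{\tau t}(u,u_t)-\Delta_{\tau t}(0,u_t)=\id_{\{\tau<0\}}I(u)-F_{u_t-\tau t}(u).
\]
The left side of \eqref{eq:gt} tends to $\lim_t(d_p(u,u_t)-t)$. Proposition \ref{prop:ray} gives the pointwise limit of $g_t$. It remains to dominate the integrand.

Let $|u|\le C$ and $t\ge C$. The monotonicity and the Lipschitz property of $\delta$ give $|g_t|\le C$. For $\tau>\max(\tau^+,0)+1$ we have $u_t-\tau t\le\min(u,0)$, so $g_t(\tau)=0$. The function $H(\tau)=\delta(0,u_1-\tau)$ is non-negative, increasing and convex. For $\tau<0$, \eqref{eq:linear} gives
\[
|g_t(\tau)|\le t\big(H(\tau+C/t)-H(\tau-C/t)\big)\le2C\,H(\tau+2).
\]
Finally $\int_{-\infty}^{-3}|\tau|^{p-2}H(\tau+2)\,d\tau<\infty$, by \eqref{eq:dp} applied to $(0,u_1)$. Dominated convergence completes the proof.
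\end{proof}

\end{document}
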